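\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Recognizing $\mathrm{C}^*$-algebras among limits]{Recognizing $\mathrm{C}^*$-algebras among limits of completely positive inductive systems}
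\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an inductive system of arbitrary $\Cstar$-algebras, with completely positive contractive connecting maps, has a limit that is completely order isomorphic to a $\Cstar$-algebra. This happens exactly when the system has a $\Cstar$-encoding subnet, which removes the finite-dimensionality hypothesis from a theorem of Courtney. For sequences with a separable limit a subsequence suffices, and the least density at which this fails is the bounding number $\bb$. The property depends only on the Banach space underlying the limit: it holds as soon as the identity of the limit factors through $\Cstar$-algebras with norm arbitrarily close to one. We derive this from a linear estimate, of optimal order, for the failure of the encoding condition. The estimate has no converse. There are finite-dimensional commutative systems, uniformly as close as we like to systems of $^*$-homomorphisms, whose limits are not isomorphic to a complemented subspace of any $\Cstar$-algebra.
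\end{abstract}

\maketitle

\section*{Introduction}

Inductive limits are useful because properties of the limit can be read off from the system. When the connecting maps are $^*$-homomorphisms, the most basic of these properties comes for free: the limit is a $\Cstar$-algebra. Weaker connecting maps give access to many more algebras. With finite-dimensional building blocks and completely positive contractive (c.p.c.)\ maps, the NF systems of Blackadar and Kirchberg \cite{BK} reach all separable nuclear quasidiagonal $\Cstar$-algebras, and the $\mathrm{CPC}^*$-systems of Courtney and Winter \cite{CW} reach all separable nuclear ones. The price is that multiplication is no longer part of the data. A system $(A_n,\rho_{m,n})$ of $\Cstar$-algebras and c.p.c.\ maps, or \emph{c.p.c.\ system}, induces maps $\rho_n\colon A_n\to\prod_m A_m/\bigoplus_m A_m$, and its limit
\[
X=\overline{\textstyle\bigcup_n\rho_n(A_n)}
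\]
is in general just a closed self-adjoint subspace.

Courtney \cite{Cou} asked when $X$ is completely order isomorphic to a $\Cstar$-algebra, and introduced the $\Cstar$-encoding condition for this purpose. We recall it together with a numerical variant. Systems may be indexed by any directed set without a largest element, and for $x\in A_k$ and $n\geq k$ we write $x_n=\rho_{n,k}(x)$.

\begin{introdefinition}\label{def:A}
For $x\in A_k$ and $m\geq n,j\geq k$, put
\[
d_x(m;n,j)=\|\rho_{m,n}(x_n^*x_n)-\rho_{m,j}(x_j^*x_j)\|.
\]
The system is \emph{$\Cstar$-encoding} \cite[Definition A]{Cou} if for all $k$, $x\in A_k$ and $\eps>0$ there is $N\geq k$ such that $d_x(m;n,j)<\eps$ whenever $m>n,j>N$. The \emph{defect} of $x$ is
\[
\delta(x)=\lim_N\ \sup_{n,j\geq N}\ \lim_m\ d_x(m;n,j),
\]
and the defect $\delta(\rho)$ of the system is the supremum of $\delta(x)$ over all $k$ and all self-adjoint contractions $x\in A_k$.
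\end{introdefinition}

Both limits are limits of decreasing nets. Courtney proved that the encoding condition is sufficient for any sequence of $\Cstar$-algebras. Her main theorem \cite[Theorem B]{Cou} is a converse for sequences of \emph{finite-dimensional} algebras: the limit is completely order isomorphic to a $\Cstar$-algebra if and only if some subsequence is $\Cstar$-encoding, and this $\Cstar$-algebra is then nuclear. The proof of necessity uses nuclearity of the limit, the Choi--Effros lifting theorem and compactness of unit balls, none of which is available in general.

We prove a characterization with no hypothesis on the algebras, and we also show that the matrix order on $X$ need not be consulted. For a Banach space $X$, let $\lambda(X)\in[1,\infty]$ be the infimum of the numbers $L\geq1$ for which there are a $\Cstar$-algebra $B$ and linear maps
\[
X\xrightarrow{\ S\ }B\xrightarrow{\ T\ }X,\qquad TS=\id_X,\qquad \|S\|\|T\|\leq L.
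\]
Thus $\lambda(X)$ is at most the Banach--Mazur distance from $X$ to any $\Cstar$-algebra, and it is finite exactly when $X$ is isomorphic to a complemented subspace of one. The \emph{bounding number} $\bb$ is the least size of a family of functions $\N\to\N$ that is not eventually dominated by a single function. It satisfies $\aleph_1\leq\bb\leq2^{\aleph_0}$; see \cite{Bla}.

\begin{introtheorem}\label{thm:B}
For any c.p.c.\ system $(A_n,\rho_{m,n})$ with limit $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is completely order isomorphic to a $\Cstar$-algebra.
\item $X$ is isometric, as a Banach space, to a $\Cstar$-algebra.
\item $\lambda(X)=1$.
\item $\delta(\rho)=0$.
\item The system has a $\Cstar$-encoding subnet.
\end{enumerate}
If the system is a sequence and $X$ is separable, or more generally has density less than $\bb$, these are also equivalent to:
\begin{enumerate}[resume]
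\item The system has a $\Cstar$-encoding subsequence.
\end{enumerate}
The $\Cstar$-algebra in \textnormal{(i)} is nuclear if and only if the system is asymptotically nuclear in the sense of Definition~\ref{def:nuc}. This is automatic when each $A_n$ is nuclear.
\end{introtheorem}

For finite-dimensional sequences, (i)$\Leftrightarrow$(vi) and the statement on nuclearity are Courtney's theorem, while (ii) and (iii) give more even in that case. Condition (iv) is a test on the given system and involves no choice of subsystem. The step from (iii) to (iv) is the case of equality $\lambda(X)=1$ in a general estimate.

\begin{introtheorem}\label{thm:C}
Every c.p.c.\ system with limit $X$ satisfies
\[
\delta(\rho)\leq 6448\,\big(\lambda(X)-1\big).
\]
\end{introtheorem}

Three strengthenings suggest themselves. One might hope to use subsequences without a density assumption, to allow some tolerance in (iii), or to reverse the inequality in Theorem~\ref{thm:C}. All three fail, already for commutative algebras.

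\begin{introtheorem}\label{thm:D}
\leavevmode
\begin{enumerate}
\item There is a sequence of commutative $\Cstar$-algebras and c.p.c.\ maps which has no $\Cstar$-encoding subsequence, although its limit is completely order isomorphic to $c_0(\bb)$.
\item For each $t\in(0,1)$ there is a c.p.c.\ sequence of finite-dimensional commutative algebras with $\delta(\rho)\geq4t(1-t)$ and $\lambda(X)-1\leq 2t/(1-t)$.
\item For each $t\in(0,1)$ there is a c.p.c.\ sequence of finite-dimensional commutative algebras with $\delta(\rho)\leq4t$ and $\lambda(X)=\infty$. Moreover, the same algebras carry an inductive system of unital $^*$-homomorphisms $\pi_{m,n}$ such that $\|\rho_{m,n}-\pi_{m,n}\|\leq2t$ for all $m\geq n$.
\end{enumerate}
\end{introtheorem}

So the cardinal in Theorem~\ref{thm:B} is exact, and the linear order in Theorem~\ref{thm:C} is optimal. We do not determine the best constant there; by (ii) it is at least $2$.

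We close by comparing these results with earlier work. Courtney, Galke, van Luijk and Stottmeister \cite{CGLS}, using an argument of Ding and Peterson, showed that the limits of sequences of matrix algebras with unital completely positive maps are exactly the separable nuclear operator systems. Theorem~\ref{thm:B} says that the $\Cstar$-algebras among them are singled out by the norm alone. For general operator systems this is false, as the copy $\{x\oplus x^{\mathsf T}:x\in\mathrm{M}_2\}$ of $\mathrm{M}_2$ shows. Accordingly, the characterizations of $\Cstar$-algebras by Neal and Russo \cite{NR} and by Tiersma \cite{Tie} use higher matrix levels. Infinite-dimensional building blocks appear in \cite{BK,LSW}, but under the assumption of asymptotic multiplicativity.

Our proofs take place in $X^{**}$, which carries a Choi--Effros product \cite{CE77}. This point of view goes back to Kirchberg's work on $\Cstar$-systems \cite{Kir}. The main tool for Theorem~\ref{thm:C} is Theorem~\ref{thm:retraction}, a perturbation estimate whose exact case is a consequence of the theory of contractive projections \cite{FR,Kau} and which extends Kadison's theorem on isometries \cite{Kad}. Related perturbation results for almost isometric bijections are in \cite{RR,Roy}. Finally, Benyamini and Lindenstrauss \cite{BL} constructed the first predual of $\ell^1$ that is not complemented in a space $C(K)$. Their example is the precedent for Theorem~\ref{thm:D}(iii), where we need an arbitrarily small defect and must also exclude noncommutative algebras.

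\section{Preliminaries}

We write $X^1$ for the closed unit ball of a normed space and $X_+^1$ for the positive contractions in a subspace of a $\Cstar$-algebra. As in \cite{Cou}, a \emph{complete order isomorphism} between self-adjoint subspaces of $\Cstar$-algebras is a completely positive, completely isometric bijection with completely positive inverse. A \emph{complete order embedding} is such an isomorphism onto its range. We often use that an element $a$ of a $\Cstar$-algebra satisfies
\begin{equation}\label{eq:radius}
\|a\|\leq2\sup\{|\omega(a)|:\omega\text{ a state}\}.
\end{equation}

\begin{definition}
An \emph{index set} is a nonempty directed partially ordered set $I$ without a largest element. A \emph{c.p.c.\ system} over $I$ consists of $\Cstar$-algebras $A_n$, $n\in I$, and c.p.c.\ maps $\rho_{m,n}\colon A_n\to A_m$, $m\geq n$, with $\rho_{n,n}=\id$ and $\rho_{m,n}\rho_{n,k}=\rho_{m,k}$. It is a \emph{sequence} if $I=\N=\{0,1,\dots\}$.

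Let $A_\infty$ be the quotient of $\prod_nA_n$ by the ideal of nets tending to zero. For $x\in A_k$, let $\bar x=\rho_k(x)\in A_\infty$ be the class of the net equal to $x_n$ for $n\geq k$ and to $0$ elsewhere. The \emph{limit} $X$ is the closure of $\bigcup_k\rho_k(A_k)$.

A \emph{subnet} is a system $(A_{h(\alpha)},\rho_{h(\beta),h(\alpha)})$, where $h\colon J\to I$ is a strictly increasing map from an index set $J$ with cofinal range. It is a \emph{subsequence} if $I=J=\N$.
\end{definition}

The maps $\rho_k$ are c.p.c., and $\|x_n\|$ decreases to $\|\bar x\|$. In particular, $\bigcup_k\rho_k(A_k^1)$ is dense in $X^1$, and
\begin{equation}\label{eq:dlimit}
d_x(m;n,j)\ \text{ decreases in $m$ to }\ \|\rho_n(x_n^*x_n)-\rho_j(x_j^*x_j)\|.
\end{equation}
The next observation is \cite[Lemma 2.3]{CW} in our setting.

\begin{lemma}\label{lem:lifts}
If $(y_n)_n\in\prod_nA_n$ is a lift of $y\in X$, then $\rho_n(y_n)\to y$.
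\end{lemma}

\begin{proof}
Choose $x\in A_k$ with $\|\bar x-y\|<\eps$. For all large $n$ we have $\|x_n-y_n\|<\eps$, so $\|\bar x-\rho_n(y_n)\|<\eps$.
\end{proof}

We will need two known results. The first is stated in \cite{CE77} for unital maps, and the general case follows by adjoining a unit.

\begin{theorem}[{Choi--Effros \cite[Theorem 3.1]{CE77}}]\label{thm:CE}
Let $E$ be an idempotent c.p.c.\ map on a $\Cstar$-algebra $D$. With the product $a\bullet b=E(ab)$ and the inherited norm and involution, $E(D)$ is a $\Cstar$-algebra, and its inclusion into $D$ is a complete order embedding.
\end{theorem}

\begin{theorem}[{Ozawa, Sato \cite[Theorem 5.1]{Sat}; see also \cite[Theorem 3.1]{Cou}}]\label{thm:OS}
A $\Cstar$-algebra $A$ is nuclear if there is a net of c.p.c.\ maps $\varphi_\alpha\colon F_\alpha\to A$, with each $F_\alpha$ a finite-dimensional $\Cstar$-algebra, such that every $a\in A^1$ is the limit of $\varphi_\alpha(a_\alpha)$ for suitable $a_\alpha\in F_\alpha^1$.
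\end{theorem}

\section{A product on the bidual of the limit}

Fix a c.p.c.\ system with limit $X$. In this section we show that $X^{**}$ always has a product, and that $X$ is closed under it when the defect vanishes. We identify $X^{**}$ with the weak$^*$ closure of $X$ in $A_\infty^{**}$, and we fix an ultrafilter $\mathcal U$ on the index set that contains every set $\{n:n\geq k\}$.

\begin{proposition}\label{prop:bidual}
There is a separately weak$^*$ continuous product $\bullet$ that makes $X^{**}$ a von Neumann algebra $M$, with the following properties.
\begin{enumerate}
\item The inclusion $M\to A_\infty^{**}$ is a complete order embedding.
\item For $x,y\in A_k$, the product $\bar x\bullet\bar y$ is the weak$^*$ limit of $\rho_n(x_ny_n)$ along $\mathcal U$.
\item The unit $1_M$ lies in the weak$^*$ closure of $X_+^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The formula
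\[
[(a_n)_n]\longmapsto \text{weak}^*\text{-}\lim_{n\to\mathcal U}\rho_n(a_n)
\]
defines a c.p.c.\ map $A_\infty\to A_\infty^{**}$ with values in $X^{**}$, and it fixes $X$ pointwise by Lemma~\ref{lem:lifts}. Its normal extension $E$ to $A_\infty^{**}$ is therefore an idempotent c.p.c.\ map with range $X^{**}$. Theorem~\ref{thm:CE} gives a $\Cstar$-product $a\bullet b=E(ab)$ satisfying (i) and (ii). It is separately weak$^*$ continuous because $E$ is normal. Being a dual Banach space, $M$ is a von Neumann algebra by Sakai's theorem.

By Kaplansky's density theorem, $1_M$ is a weak$^*$ limit of positive contractions $a\in A_\infty$, and then it is also the limit of the elements $E(a)$. Lifting $a$ to a net of positive contractions shows that each $E(a)$ lies in the weak$^*$ closure of $X_+^1$. This proves (iii).
\end{proof}

For $x\in A_k$ and $n\geq k$, set
\[
q_n(x)=\rho_n(x_n^*x_n)\in X,\qquad q(x)=\bar x^*\bullet\bar x\in M.
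\]

\begin{lemma}\label{lem:defect}
The net $(q_n(x))_n$ decreases and converges weak$^*$ to $q(x)$. The net $(\|q_n(x)-q(x)\|)_n$ decreases to $\delta(x)$.
\end{lemma}

\begin{proof}
For $j\geq n$, the Schwarz inequality gives $\rho_{j,n}(x_n^*x_n)\geq x_j^*x_j$, and so $q_n(x)\geq q_j(x)$. A decreasing net of positive elements has a weak$^*$ limit, which here is $q(x)$ by Proposition~\ref{prop:bidual}(ii). Moreover,
\[
\sup_{n,j\geq N}\|q_n(x)-q_j(x)\|=\|q_N(x)-q(x)\|.
\]
Indeed, ``$\leq$'' holds because $q_n(x)$ and $q_j(x)$ lie between $q(x)$ and $q_N(x)$, and ``$\geq$'' holds by weak$^*$ lower semicontinuity of the norm. Now use \eqref{eq:dlimit}.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Suppose $\delta(\rho)=0$. Then $\rho_n(x_n^*y_n)\to\bar x^*\bullet\bar y$ in norm for all $k$ and $x,y\in A_k$. Hence $\delta(x)=0$ for every $x$, and $X$ is a $\Cstar$-subalgebra of $M$. In particular, $X$ is completely order isomorphic to a $\Cstar$-algebra.
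\end{proposition}

\begin{proof}
The expression $G_n(x,y)=\rho_n(x_n^*y_n)-\bar x^*\bullet\bar y$ is an $M$-valued sesquilinear form on $A_k$, and $G_n(x,x)\geq0$ by Lemma~\ref{lem:defect}. Applying the Cauchy--Schwarz inequality at each state of $M$ and then \eqref{eq:radius}, we get
\[
\|G_n(x,y)\|\leq2\|G_n(x,x)\|^{1/2}\|G_n(y,y)\|^{1/2}.
\]
The right side tends to zero for self-adjoint $x,y$. By sesquilinearity, $G_n(x,y)\to0$ for all $x,y$. Thus $\bar x^*\bullet\bar y\in X$, and $X$ is closed under $\bullet$ by density. The last claim follows from Proposition~\ref{prop:bidual}(i).
\end{proof}

The product on $X$ is thus given by the same formula as in \cite{Cou}.

\begin{remark}
The converse has a short direct proof. Let $\Psi\colon A\to X$ be a complete order isomorphism from a $\Cstar$-algebra, let $\bar x=\Psi(a)$, and put $y=\Psi(a^*a)$. The Schwarz inequality for $\Psi$ gives $y\geq\bar x^*\bar x$ in $A_\infty$, so $y$ has a lift with $y_n\geq x_n^*x_n$. The Schwarz inequality for $\Psi^{-1}\rho_n$ gives $q_n(x)\geq y$. So $y\leq q_n(x)\leq\rho_n(y_n)$, and $q_n(x)\to y$ by Lemma~\ref{lem:lifts}. The next section reaches the same conclusion from the norm alone.
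\end{remark}

\section{Recovering the product from the norm}

Here we prove Theorem~\ref{thm:C}. We first show that an almost contractive factorization through a $\Cstar$-algebra almost computes the triple product $xy^*x$. Neither map in the following statement is assumed to be positive or completely bounded.

\begin{theorem}\label{thm:retraction}
Let $M$ be a von Neumann algebra, $B$ a $\Cstar$-algebra and $\eps\geq0$. Suppose that $S\colon M\to B$ and $T\colon B\to M$ are linear, with $TS=\id_M$, $\|S\|\leq1$ and $\|T\|\leq1+\eps$. Then
\[
\big\|T\big(S(x)S(y)^*S(x)\big)-xy^*x\big\|\leq3224\,\eps\qquad(x,y\in M^1).
\]
\end{theorem}

\begin{proof}
Write $R(x,y)$ for the element to be estimated. Let $v\in M$ be unitary and put $z=S(v)$. When $1$ appears next to elements of $B$, it is the unit of the unitization.

\smallskip\noindent\emph{Step 1: the case $x=y=v$.} Since $s(3-s^2)/2\leq1$ on $[0,1]$, functional calculus gives $\|z+\zeta(z-zz^*z)\|\leq1$ for all complex $|\zeta|\leq1/2$. Hence every state $\omega$ of $M$ satisfies $|1+\zeta\,\omega(v^*T(z-zz^*z))|\leq1+\eps$ for these $\zeta$. It follows, using \eqref{eq:radius}, that
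\begin{equation}\label{eq:step1}
|\omega(v^*T(z-zz^*z))|\leq2\eps\qquad\text{and}\qquad\|T(z-zz^*z)\|\leq4\eps.
\end{equation}

\smallskip\noindent\emph{Step 2: $z$ behaves like a unitary.} Define linear maps on $M$ by
\[
\Delta(a)=T\big(S(a)(1-z^*z)\big),\qquad \Delta'(a)=T\big((1-zz^*)S(a)\big).
\]
We claim that
\begin{equation}\label{eq:step2}
\|\Delta\|\leq800\eps\qquad\text{and}\qquad\|\Delta'\|\leq800\eps.
\end{equation}
Put $D=\|\Delta\|$. For $\zeta=1\pm i$ we have $\|1-\zeta(1-z^*z)\|\leq1$, and therefore $\|\id_M-\zeta\Delta\|\leq1+\eps$. Fix a state $\omega$ and a self-adjoint contraction $h\in M$, and for real $s$ set
\[
u_s=ve^{ish},\qquad\tau(s)=\omega(u_s^*\Delta(u_s)),\qquad g_\pm(s)=\eps+\re\big((1\pm i)\tau(s)\big).
\]
Then $|1-(1\pm i)\tau(s)|\leq1+\eps$, so $g_\pm\geq0$. Since $\Delta(v)=T(z-zz^*z)$, \eqref{eq:step1} gives $g_\pm(0)\leq4\eps$. Also $|\tau''|\leq4D$, so $|g_\pm''|\leq6D$. Taylor's theorem now yields
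\[
0\leq4\eps+g_\pm'(0)s+3Ds^2\qquad\text{for all real }s,
\]
whence $g_\pm'(0)^2\leq48\eps D$. Consequently
\[
|\tau'(0)|^2=\tfrac12\big(g_+'(0)^2+g_-'(0)^2\big)\leq48\eps D.
\]
As $\tau'(0)=i\omega(v^*\Delta(vh))-i\omega(hv^*\Delta(v))$, we obtain
\[
|\omega(v^*\Delta(vh))|\leq\sqrt{48\eps D}+4\eps.
\]
Every contraction in $M$ has the form $vh_1+ivh_2$ with self-adjoint contractions $h_1,h_2$. By \eqref{eq:radius},
\[
D\leq4\sqrt{48\eps D}+16\eps\leq\tfrac12D+400\eps,
\]
so $D\leq800\eps$. The argument used only that $\|\id_M-(1\pm i)\Delta\|\leq1+\eps$ and $\Delta(v)=T(z-zz^*z)$. Both also hold for $\Delta'$, which proves \eqref{eq:step2}.

\smallskip\noindent\emph{Step 3: the case $x=v$.} Let $h\in M$ be a self-adjoint unitary. Put $b=S(vh)$ and $z_s=S(ve^{ish})=z\cos s+ib\sin s$. The function
\[
P(s)=T(z_sz_s^*z_s-z_s)
\]
is a trigonometric polynomial of degree at most $3$, and $\|P(s)\|\leq4\eps$ by \eqref{eq:step1} for the unitary $ve^{ish}$. Bernstein's inequality, applied after composing with functionals, gives $\|P'(0)\|\leq12\eps$. On the other hand,
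\begin{align*}
-iP'(0)&=T(bz^*z-zb^*z+zz^*b-b)\\
&=vh-T(zb^*z)-\Delta(vh)-\Delta'(vh).
\end{align*}
Since $v(vh)^*v=vh$, \eqref{eq:step2} shows that $\|R(v,vh)\|\leq1612\eps$. The self-adjoint contractions of $M$ form the norm closed convex hull of the self-adjoint unitaries, and $R$ is conjugate linear in its second variable. Hence $\|R(v,y)\|\leq3224\eps$ for all $y\in M^1$.

\smallskip\noindent\emph{Step 4: general $x$.} We use the M\"obius transformation from Harris's proof of the Russo--Dye theorem \cite{Har}. For $\|x\|<1$, the function
\[
u(\zeta)=(1-xx^*)^{-1/2}(\zeta+x)(1+\zeta x^*)^{-1}(1-x^*x)^{1/2}
\]
is holomorphic near the closed unit disc, unitary for $|\zeta|=1$, and equal to $x$ at $0$. Since $R$ is a holomorphic quadratic polynomial in its first variable, the maximum principle for $\zeta\mapsto R(u(\zeta),y)$ gives $\|R(x,y)\|\leq3224\eps$. The case $\|x\|=1$ follows by continuity.
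\end{proof}

We apply this to the bidual of a limit. It shows that $\bar x\bullet e\bullet\bar x$ is close to $X$ for $e\in X_+^1$. These elements approach $\bar x\bullet\bar x$ from below, whereas the $q_n(x)$ approach it from above, and an argument of Dini type turns this into a norm estimate.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume $\lambda(X)<\infty$. Take a $\Cstar$-algebra $B$ and maps $S\colon X\to B$ and $T\colon B\to X$ with $TS=\id_X$, $\|S\|\leq1$ and $\|T\|\leq1+\eps$. Put $\eta=3224\eps$. It suffices to show that $\delta(x)\leq2\eta$ for every self-adjoint contraction $x\in A_k$.

Theorem~\ref{thm:retraction} applies to $S^{**}\colon M\to B^{**}$ and $T^{**}\colon B^{**}\to M$. For $e\in X_+^1$, let $y_e\in X$ be the self-adjoint part of $T(S(\bar x)S(e)^*S(\bar x))$. Then
\begin{equation}\label{eq:ye}
\|y_e-\bar x\bullet e\bullet\bar x\|\leq\eta\qquad\text{and}\qquad\bar x\bullet e\bullet\bar x\leq q(x).
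\end{equation}

Let $K$ be the weak$^*$ compact set of positive contractive functionals on $A_\infty$, each extended normally to $A_\infty^{**}$. Fix $\gamma>0$ and $\omega\in K$. By Lemma~\ref{lem:defect} and Proposition~\ref{prop:bidual}(iii), there are $n\geq k$ and $e\in X_+^1$ with $\omega(q_n(x)-\bar x\bullet e\bullet\bar x)<\gamma$. Thus $\omega(q_n(x)-y_e)<\eta+\gamma$. Because $q_n(x)-y_e$ lies in $A_\infty$, the same inequality holds for all $\omega'$ in a neighbourhood of $\omega$. For such $\omega'$ and all $j\geq n$, \eqref{eq:ye} gives
\[
\omega'\big(q_j(x)-q(x)\big)\leq\omega'\big(q_n(x)-\bar x\bullet e\bullet\bar x\big)<2\eta+\gamma.
\]
Finitely many of these neighbourhoods cover $K$. As $q_j(x)-q(x)$ is positive, its norm is at most $2\eta+\gamma$ for all large $j$. Lemma~\ref{lem:defect} gives $\delta(x)\leq2\eta+\gamma$, and $\gamma$ was arbitrary.
\end{proof}

\section{Encoding subsystems and nuclearity}

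The encoding condition differs from $\delta(\rho)=0$ in requiring control of $d_x(m;n,j)$ for all $m>n,j$, and not only in the limit over $m$. We now arrange this by passing to a subsystem.

\begin{proposition}\label{prop:subnet}
A c.p.c.\ system has a $\Cstar$-encoding subnet if and only if $\delta(\rho)=0$.
\end{proposition}

\begin{proof}
Suppose $h\colon J\to I$ defines an encoding subnet, and let $x\in A_k$. Replacing $x$ by a later $x_n$, we may assume that $k$ is in the range of $h$. By \eqref{eq:dlimit}, the net $(q_{h(\alpha)}(x))_\alpha$ is Cauchy. By Lemma~\ref{lem:defect} its limit is $q(x)$, and $\delta(x)=0$.

Conversely, suppose $\delta(\rho)=0$. Let $J$ be the set of finite subsets of the disjoint union $\bigsqcup_kA_k$, ordered by inclusion. By recursion on $|F|$, choose $h(F)\in I$ for $F\in J$ so that
\begin{itemize}
\item $h(F)\geq k$ whenever $F$ meets $A_k$, and $h(F)>h(G)$ for all $G\subsetneq F$;
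\item for all $G,G'\subsetneq F$ and $x\in G\cap G'$,
\[
d_x\big(h(F);h(G),h(G')\big)\leq\|q_{h(G)}(x)-q_{h(G')}(x)\|+2^{-|F|}.
\]
\end{itemize}
This is possible because there are only finitely many requirements on $h(F)$, and by \eqref{eq:dlimit} each holds for all sufficiently large indices. The map $h$ is strictly increasing and has cofinal range.

Let $F_0\in J$, $x\in A_{h(F_0)}$ and $\eps>0$. By Proposition~\ref{prop:sufficient}, there is $N\geq h(F_0)$ with $\|q_n(x)-q_j(x)\|<\eps/2$ for $n,j\geq N$. Choose $F_1\supset F_0$ that contains $x$, meets $A_N$, and satisfies $2^{-|F_1|}<\eps/2$. Then $d_x(h(F);h(G),h(G'))<\eps$ whenever $F\supsetneq G,G'\supsetneq F_1$.
\end{proof}

\begin{proposition}\label{prop:subsequence}
If a c.p.c.\ sequence has $\delta(\rho)=0$ and its limit has density less than $\bb$, then it has a $\Cstar$-encoding subsequence.
\end{proposition}

\begin{proof}
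Choose $\mathcal D\subset\bigsqcup_kA_k$ with $|\mathcal D|<\bb$ such that $\{\bar x:x\in\mathcal D\}$ is dense in $X$. For $x\in\mathcal D\cap A_k$, \eqref{eq:dlimit} provides a function $f_x\colon\N\to\N$ with $f_x(l)>l$ and
\[
d_x(m;n,j)\leq\|q_n(x)-q_j(x)\|+2^{-l}\qquad(k\leq n,j\leq l,\ m\geq f_x(l)).
\]
Some $g\colon\N\to\N$ eventually dominates every $f_x$. Choose $n_0<n_1<\cdots$ with $n_{r+1}\geq g(n_r)$. Taking $l=n_{r-1}$ above and using $\delta(x)=0$, we find for each $x\in\mathcal D$ that
\begin{equation}\label{eq:subseq}
\sup_{r>s,t>N}d_x(n_r;n_s,n_t)\longrightarrow0\qquad(N\to\infty).
\end{equation}
Now let $y\in A_k$ be arbitrary and $0<\gamma<1$. Choose $x\in\mathcal D$ with $\|\bar x-\bar y\|<\gamma$. For large $n$ we have $\|x_n-y_n\|<\gamma$, so $\|x_n^*x_n-y_n^*y_n\|\leq\gamma(2\|y\|+1)$. Hence
\[
d_y(m;n,j)\leq d_x(m;n,j)+2\gamma(2\|y\|+1)
\]
for all large $n,j$ and all $m\geq n,j$. Thus \eqref{eq:subseq} holds for $y$ as well.
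\end{proof}

For infinite-dimensional algebras the limit need not be nuclear, as constant systems show. The following condition decides when it is.

\begin{definition}\label{def:nuc}
A c.p.c.\ system is \emph{asymptotically nuclear} if for every $k$, finite set $G\subset A_k$ and $\eps>0$, there are $m\geq k$, a finite-dimensional $\Cstar$-algebra $F$ and c.p.c.\ maps $A_k\xrightarrow{\psi}F\xrightarrow{\varphi}A_m$ with $\|\varphi\psi(x)-\rho_{m,k}(x)\|<\eps$ for $x\in G$.
\end{definition}

If each $A_k$ is nuclear, this holds with $m=k$. The first half of the next proof adapts the use of Theorem~\ref{thm:OS} in \cite{CW,Cou}.

\begin{proposition}\label{prop:nuclear}
Let $\Psi\colon A\to X$ be a complete order isomorphism from a $\Cstar$-algebra onto the limit of a c.p.c.\ system. Then $A$ is nuclear if and only if the system is asymptotically nuclear.
\end{proposition}

\begin{proof}
Assume the system is asymptotically nuclear, and let $H\subset A^1$ be finite and $\eps>0$. Choose $k$ and a finite set $G\subset A_k^1$ such that each element of $\Psi(H)$ is within $\eps$ of $\rho_k(G)$. Take $m,F,\psi,\varphi$ as in Definition~\ref{def:nuc}. Then $\Psi^{-1}\rho_m\varphi\colon F\to A$ is c.p.c., and each element of $H$ is within $2\eps$ of the image of $F^1$. These maps, indexed by the pairs $(H,\eps)$, satisfy the hypothesis of Theorem~\ref{thm:OS}. So $A$ is nuclear.

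Now assume $A$ is nuclear, and let $G\subset A_k$ be finite and $\eps>0$. The completely positive approximation property gives a finite-dimensional $F$ and c.p.c.\ maps $\psi\colon A_k\to F$ and $\varphi\colon F\to X\subset A_\infty$ with $\|\varphi\psi(x)-\rho_k(x)\|<\eps$ on $G$. By the Choi--Effros lifting theorem \cite{CE76}, $\varphi$ lifts to a c.p.c.\ map $(\varphi_m)_m\colon F\to\prod_mA_m$. For all large $m$ we then have $\|\varphi_m\psi(x)-\rho_{m,k}(x)\|<\eps$ on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (vi)$\Rightarrow$(v) are immediate. Theorem~\ref{thm:C} gives (iii)$\Rightarrow$(iv), and Proposition~\ref{prop:sufficient} gives (iv)$\Rightarrow$(i). Proposition~\ref{prop:subnet} is (iv)$\Leftrightarrow$(v), and Proposition~\ref{prop:subsequence} is (iv)$\Rightarrow$(vi) under the stated assumptions. The last assertion is Proposition~\ref{prop:nuclear}.
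\end{proof}

\section{Commutative examples}

We now construct the three examples of Theorem~\ref{thm:D}. In the first, the system carries superfluous coordinates that are discarded too slowly for any one subsequence.

\begin{proof}[Proof of Theorem~\ref{thm:D}\textnormal{(i)}]
Let $\mathcal F$ be a family of $\bb$ functions $\N\to\N$ that no single function eventually dominates. We may assume that each $f\in\mathcal F$ is increasing and satisfies $f(n)>n$. Put
\[
\Omega_n^f=\{+,-\}\sqcup\{l\in\N:l\leq n\leq f(l)\},\qquad A_n=c_0\Big(\bigsqcup_{f\in\mathcal F}\Omega_n^f\Big).
\]
For $m\geq n$, define $\rho_{m,n}$ on the component of each $f$ by
\[
\rho_{m,n}(x)(\pm)=x(\pm),\qquad
\rho_{m,n}(x)(l)=\begin{cases}x(l)&l\leq n,\\ \tfrac12\big(x(+)+x(-)\big)&l>n.\end{cases}
\]
This is a c.p.c.\ sequence. Let $C=c_0(\mathcal F\times\{+,-\})\cong c_0(\bb)$. Let $\theta_n\colon A_n\to C$ be restriction, and let $\sigma_n\colon C\to A_n$ extend a function by the mean of its two values on each component. Both maps are c.p.c., $\theta_n\sigma_n=\id_C$, and $\rho_{m,n}\sigma_n=\sigma_m$. So $c\mapsto[(\sigma_n(c))_n]$ is a complete order embedding of $C$ into $X$. It is onto: if $x\in A_n$ has finite support, then $\rho_{m,n}(x)=\sigma_m\theta_n(x)$ as soon as $m>f(n)$ for every $f$ whose component meets the support.

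Suppose $n_0<n_1<\cdots$ gives an encoding subsequence. Fix $f\in\mathcal F$, and let $x\in A_{n_0}$ equal $\pm1$ at the points $\pm$ of $\Omega^f_{n_0}$ and $0$ elsewhere. If $n_0\leq j<n<m\leq f(n)$, then $n\in\Omega_m^f$, and at this point
\[
\rho_{m,n}(x_n^2)(n)=0,\qquad\rho_{m,j}(x_j^2)(n)=1.
\]
Taking $(j,n,m)=(n_{r-1},n_r,n_{r+1})$, we see that $n_{r+1}>f(n_r)\geq f(r)$ for all large $r$. Thus $r\mapsto n_{r+1}$ eventually dominates every $f\in\mathcal F$, a contradiction.
\end{proof}

\begin{remark}
The single component for $f(n)=n+1$ is a finite-dimensional sequence with limit $\C^2$ that is not itself $\Cstar$-encoding. So the passage to a subsystem cannot be omitted even in \cite[Theorem B]{Cou}.
\end{remark}

The other two examples share a common form. Let $F_n=\C^{\{0,\dots,n\}}$. For each $n\geq1$ choose a state $\mu_n$ of $F_{n-1}$, and set $\rho_{n,n-1}(x)=(x,\mu_n(x))$. Regard $\mu_n$ as a functional on $\ell^\infty(\N)$, and put
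\[
X_k=\{f\in\ell^\infty(\N):f(n)=\mu_n(f)\text{ for all }n>k\}.
\]
Restriction is an isometry of $X_k$ onto $F_k$, whose inverse corresponds to $\rho_k$. The limit $X$ is thereby identified isometrically with the closure of $\bigcup_kX_k$ in $\ell^\infty(\N)$. By uniform approximation,
\begin{equation}\label{eq:harmonic}
f(n)-\mu_n(f)\longrightarrow0\qquad(f\in X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textnormal{(ii)}]
Take $\mu_1(f)=f(0)$ and $\mu_n(f)=(1-t)f(0)+tf(1)$ for $n\geq2$. Then $X$ consists of the sequences $f$ that converge to $(1-t)f(0)+tf(1)$. The map $f\mapsto(f(1),f(2),\dots)$ is a contractive bijection onto the $\Cstar$-algebra of convergent sequences. Since $f(0)=(\lim f-tf(1))/(1-t)$, its inverse has norm at most $(1+t)/(1-t)$. Hence $\lambda(X)-1\leq2t/(1-t)$.

For $x=(1,-1)\in F_1$, the function $q_n(x)$ equals $(1-2t)^2$ on $\{2,\dots,n\}$ and $1$ elsewhere. So $\delta(x)=1-(1-2t)^2=4t(1-t)$.
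\end{proof}

For the last example we make $\N$ into a tree with root $0$. Each $n\geq1$ will have a parent $p(n)<n$, and $U_a$ denotes the set consisting of $a$ and all its descendants. We choose $p(n)$, together with a second point $p'(n)<n$, so that
\begin{equation}\label{eq:tree}
\begin{gathered}
p'(n)\in U_{p(n)}\text{ for every }n\geq1,\text{ and each pair $(a,b)$ with }b\in U_a\\
\text{equals }(p(n),p'(n))\text{ for infinitely many }n.
\end{gathered}
\end{equation}
To do so, list $\N^2$ as $(a_n,b_n)_{n\geq1}$ with every pair repeated infinitely often. At stage $n$, take $(p(n),p'(n))=(a_n,b_n)$ if $b_n<n$ and $b_n\in U_{a_n}$ in the tree built so far, and take $(0,0)$ otherwise. Fix $t\in(0,1)$ and set
\[
\mu_n(f)=(1-t)f(p(n))+tf(p'(n)).
\]
If $n\in U_c\setminus\{c\}$, then $p(n)$ and $p'(n)$ lie in $U_c$. By induction on $n$,
\begin{equation}\label{eq:constant}
\text{every $f\in X_k$ is constant on $U_c$ for all $c\geq k$.}
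\end{equation}
Theorem~\ref{thm:D}(iii) is the combination of the next two propositions.

\begin{proposition}
There is an inductive system of unital $^*$-homomorphisms $\pi_{m,k}\colon F_k\to F_m$ with $\|\rho_{m,k}-\pi_{m,k}\|\leq2t$ for all $m\geq k$. Moreover, $\delta(\rho)\leq4t$.
\end{proposition}

\begin{proof}
Let $r_k(n)$ be the first term of $n,p(n),p^2(n),\dots$ that is at most $k$. The formula $\pi_{m,k}(x)(n)=x(r_k(n))$ defines an inductive system of unital $^*$-homomorphisms. Let $f\in X_k$ extend $x\in F_k$. For $n>k$, let $c$ be the last term of the above sequence that exceeds $k$. By \eqref{eq:constant},
\[
f(n)=f(c)=(1-t)x(r_k(n))+tf(p'(c)).
\]
So for every $n\leq m$, the state $x\mapsto\rho_{m,k}(x)(n)$ is a probability measure on $\{0,\dots,k\}$ with mass at least $1-t$ at $r_k(n)$. This gives the norm estimate. The variance of a real contraction $x$ under such a measure is at most the mean of $(x-x(r_k(n)))^2$, hence at most $4t$. Thus $\|\rho_{m,k}(x^2)-\rho_{m,k}(x)^2\|\leq4t$ for all $m\geq k$ and all self-adjoint $x\in F_k^1$. Applying this to $x_n$ gives $\|q_n(x)-q_m(x)\|\leq4t$ for $m\geq n$, and so $\delta(\rho)\leq4t$.
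\end{proof}

\begin{proposition}
The limit $X$ of this system is not isomorphic to a complemented subspace of any $\Cstar$-algebra.
\end{proposition}

The idea is that a factorization through a $\Cstar$-algebra produces an $X$-valued quadratic map that is almost positive on a subtree. An extremal value of this map turns out to be strictly convex in a parameter, while \eqref{eq:harmonic} forces it to be almost concave.

\begin{proof}
Suppose $S\colon X\to B$ and $T\colon B\to X$ satisfy $TS=\id_X$ and $\|S\|=1$, and put $L=\|T\|$. Fix $\eps>0$ so small that
\begin{equation}\label{eq:eps}
t(1-t)(L^{-1}-\eps)>6\eps,
\end{equation}
and put $\gamma=\eps^2/(2L)$.

\smallskip\noindent\emph{Step 1: a quadratic map.} Choose $d\in B^1$ and $a_0\in\N$ with $\re T(d)(a_0)>L-\gamma/3$. Choose $f$ in some $X_k$ with $\|f-T(d)\|<\gamma/3$, and then $l_0>k$ with $p(l_0)=p'(l_0)=a_0$. By \eqref{eq:constant}, $f$ equals $f(a_0)$ throughout $U_{l_0}$. So $\re T(d)>L-\gamma$ on $U_{l_0}$. For real $y\in X$, define
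\[
Q(y)=\re T\big(d\,S(y)^*S(y)\big)\in X.
\]
This is a real quadratic map with $\|Q(y)\|\leq L\|y\|^2$.

For $l\in U_{l_0}$, polar decomposition of functionals gives a representation $\pi$ of $B$ and vectors with $\|\xi\|^2=\|\eta\|^2\leq L$ such that $T(b)(l)=\langle\pi(b)\xi,\eta\rangle$ for all $b\in B$. Then $\|\pi(d)^*\eta-\xi\|^2\leq2\gamma$ and $y(l)^2\leq L\|\pi(S(y))\xi\|^2$. Therefore
\begin{equation}\label{eq:Q}
Q(y)(l)\geq\|\pi(S(y))\xi\|^2-\sqrt{2\gamma L}\,\|y\|^2\geq L^{-1}y(l)^2-\eps\|y\|^2.
\end{equation}

\smallskip\noindent\emph{Step 2: an extremal problem.} Let $z_k\in X_k$ be the function with $z_k(k)=1$ and $z_k(n)=0$ for $n<k$. Then $0\leq z_k\leq1$, $z_k=1$ on $U_k$, and $z_k(n)=\mu_n(z_k)$ for all $n\geq1$ other than $k$. Let $Z_l$ be the real span of $\{z_k:k\in U_l\}$.

A \emph{position} is a pair $(y,l)$ with $l\in U_{l_0}$ and $y$ a real contraction in $X_l$. Write $(y',l')\preceq(y,l)$ if $l'\in U_l$ and $y'-y\in Z_l$. This relation is reflexive and transitive. For a position $P$ and $s\in[-1,1]$, set
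\[
\Lambda_P(s)=\sup\{Q(y)(l):(y,l)\preceq P,\ y(l)=s\}.
\]
The set is nonempty, since adding a multiple of $z_l$ to $y\in X_l$ changes $y(l)$ and no earlier value, and the norm on $X_l$ is computed on $\{0,\dots,l\}$. So $|\Lambda_P(s)|\leq L$. Clearly $\Lambda_{P'}\leq\Lambda_P$ when $P'\preceq P$.

Choose $P$ so that $\Lambda_P(-t)+\Lambda_P(0)+\Lambda_P(1-t)$ exceeds its infimum over all positions by less than $\eps$, and write $\Lambda=\Lambda_P$. Then
\begin{equation}\label{eq:stable}
\Lambda_{P'}(1-t)>\Lambda(1-t)-\eps\qquad\text{for all }P'\preceq P.
\end{equation}

\smallskip\noindent\emph{Step 3: convexity.} Let $(y,l)\preceq P$ with $y(l)=0$. The pairs $(y-tz_l,l)$ and $(y+(1-t)z_l,l)$ are positions below $P$, and
\[
(1-t)Q(y-tz_l)+tQ(y+(1-t)z_l)=Q(y)+t(1-t)Q(z_l).
\]
Evaluate at $l$, apply \eqref{eq:Q} to $z_l$, and take the supremum over $(y,l)$. This gives
\begin{equation}\label{eq:convex}
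(1-t)\Lambda(-t)+t\Lambda(1-t)\geq\Lambda(0)+t(1-t)(L^{-1}-\eps).
\end{equation}

\smallskip\noindent\emph{Step 4: concavity.} Choose $(y,a)\preceq P$ with $y(a)=-t$ and $Q(y)(a)>\Lambda(-t)-\eps$. Let $\mathcal C$ be the infinite set of $c\geq1$ with $p(c)=p'(c)=a$. For $c\in\mathcal C$ we have $(y,c)\preceq(y,a)$. So \eqref{eq:stable} provides a position $(y+w_c,b_c)\preceq(y,c)$ with
\[
(y+w_c)(b_c)=1-t,\qquad Q(y+w_c)(b_c)>\Lambda(1-t)-\eps.
\]
Here $w_c\in Z_c$ and $\|w_c\|\leq2$. We claim that, pointwise,
\begin{equation}\label{eq:wuc}
|w_c|\leq2z_c\qquad\text{and}\qquad\sum_{c\in\mathcal C}z_c\leq1.
\end{equation}
Both follow by induction on the argument $n$, all the functions being zero at $n=0$. The first inequality is clear on $U_c$, and at any other $n\geq1$ both $w_c$ and $z_c$ are given by the average $\mu_n$ of earlier values. For the second, if $n\in\mathcal C$, then $z_n(n)=1$ and $z_c(n)=z_c(a)=0$ for the other $c\in\mathcal C$. At any other $n\geq1$, every $z_c$ is given by the average $\mu_n$.

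By \eqref{eq:wuc}, all finite sums $\sum\pm w_c$ have norm at most $2$. Hence $\sum_c|\phi(w_c)|<\infty$ for every bounded real-linear functional $\phi$ on the real part of $X$. We apply this to the functional determined by
\[
Q(y+w)(a)=Q(y)(a)+\phi(w)+Q(w)(a),
\]
and fix $c\in\mathcal C$ with $\phi(w_c)>-\eps$. By \eqref{eq:Q}, $Q(w_c)(a)\geq-4\eps$. Writing $y'=y+w_c$ and $b=b_c$, we thus have
\[
Q(y')(a)>\Lambda(-t)-6\eps,\qquad Q(y')(b)>\Lambda(1-t)-\eps.
\]
Also $y'(b)=1-t$, and $y'(a)=-t$ because $w_c$ vanishes before $c$.

Since $b\in U_c\subset U_a$, \eqref{eq:tree} gives infinitely many $n$ with $(p(n),p'(n))=(a,b)$. For each of them $n>b$ and $y'\in X_b$, so
\[
y'(n)=(1-t)y'(a)+ty'(b)=0,\qquad(y',n)\preceq(y,a)\preceq P.
\]
Hence $Q(y')(n)\leq\Lambda(0)$. Let $n\to\infty$ through these values and apply \eqref{eq:harmonic} to $Q(y')\in X$. We obtain
\[
\Lambda(0)\geq(1-t)Q(y')(a)+tQ(y')(b)\geq(1-t)\Lambda(-t)+t\Lambda(1-t)-6\eps.
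\]
Together with \eqref{eq:convex}, this contradicts \eqref{eq:eps}.
\end{proof}

\end{document}
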